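\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KA}{\mathrm{K(A)}}
\newcommand{\HK}{\mathrm{K(A_m)}}
\newcommand{\GK}{\mathrm{GK(A_m)}}
\newcommand{\Gz}{\mathrm{G_0}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\zero}{\overline{0}}
\newcommand{\fus}{\mathbin{\&}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Completeness from a Single Linear System]{Completeness for a Real-Valued Modal Logic from a Single Linear System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Many-Valued Logic, Modal Logic, Abelian Logic, Sequent Calculus, Farkas' Lemma}

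\begin{abstract}
A short proof is given of the theorem of Diaconescu, Metcalfe, and Schn\"uriger that the modal-multiplicative fragment of Abelian modal logic is captured by a finitary axiom system and by a sequent calculus. Each sequent determines a system of linear inequations on a finite tree. If the sequent is valid, then one application of Farkas' lemma to this system yields multipliers that, read world by world, form a cut-free derivation. Admissibility of cut follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

In a many-valued modal logic, a formula has a value at each world of a Kripke frame, and the box takes the infimum of the values at accessible worlds. When these values are real numbers and the connectives are continuous, complete finitary proof systems are hard to come by. Hansoul and Teheux use a rule with infinitely many premises for \L ukasiewicz modal logic~\cite{HT13}, as do Jankovec and Poiger for pointed modal Abelian logic~\cite{JP26}. For the affine modal logic of Hafez and Bagheri, which has a topological semantics, completeness is proved up to an arbitrarily small error~\cite{HB26}.

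An exact and finitary result was obtained by Diaconescu, Metcalfe, and Schn\"uriger~\cite{DMS16,DMS18} for a fragment of the modal extension $\KA$ of Abelian logic~\cite{MS89,Cas89}. Their main theorem states that a formula built from implication and box is $\KA$-valid if and only if it is derivable in an axiom system $\HK$, if and only if it is derivable in a sequent calculus $\GK$. Metcalfe and Tuyt later axiomatized the corresponding fragment of a monadic logic by means of a Herbrand theorem~\cite{MT20}, and a canonical model construction for Abelian modal logic has been announced by de~Groot, Metcalfe, and Vooijs~\cite{GMV25}.

The proof in~\cite{DMS18} has several stages. A finite model property is established by approximation, and two labelled tableau calculi are used to associate an inconsistent linear system with each valid sequent. The multipliers witnessing inconsistency then suggest premises for a derived modal rule. To show that these premises are valid, one rearranges the tableau, renames variables, and applies a separation lemma. The argument is then repeated for each premise with a new tableau and new multipliers.

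In this paper we show that the multipliers need to be chosen only once. We write down a linear system on a fixed finite tree and apply Farkas' lemma. Since different worlds have different unknowns, the resulting identity splits into one identity per world, and each of these is a step of a derivation. There is no need to prove that the intermediate sequents are valid, and the finite model lemma, the tableau calculi, the renaming argument, and the derived modal rules all disappear. We also give each box formula two unknowns, one for each side of a sequent, which makes the derivation cut-free. The only result used without proof in establishing the theorem is Farkas' lemma, a variant of which is also used in~\cite{DMS18}.

Several ingredients are borrowed. Our inequations are essentially those produced by the two box rules of the tableau calculus in~\cite{DMS18}, and the idea that multipliers determine the premises of a modal rule comes from Section~4.3 of that paper. Linear programming duality is used for other completeness theorems in, e.g.,~\cite{KP10,BZ12}. Treating the two sides of a sequent separately in order to avoid cut is in the spirit of Sch\"utte's semi-valuations~\cite{Sch60}. Finally, the passage from the sequent calculus to the axiom system in Section~\ref{s:fragment} is routine and known~\cite{MS89,DMS18}; we prove it in full so that the paper is self-contained.

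\section{The Modal-Multiplicative Fragment}\label{s:fragment}

In this section we recall the semantics and the two proof systems of~\cite{DMS18}, and prove the two easier implications of the main theorem.

\subsection{Kripke Semantics}

\emph{Formulas} are built from a countably infinite set $\mathrm{Var}$ of variables using a binary connective $\to$ and a unary connective $\Box$. The \emph{modal depth} $\mathrm{md}(\f)$ is the greatest number of nested boxes in $\f$. For a fixed $p_0\in\mathrm{Var}$ and $n\in\N=\{0,1,2,\dots\}$, we abbreviate
\begin{gather*}
\zero := p_0\to p_0,\qquad \lnot\f := \f\to\zero,\qquad \f\fus\psi := \lnot\f\to\psi,\\
0\f := \zero,\qquad (n+1)\f := \f\fus n\f.
\end{gather*}

A \emph{model} $\langle W,R,V\rangle$ consists of a non-empty set $W$, a relation $R\subseteq W\times W$, and a bounded map $V\colon\mathrm{Var}\times W\to\R$. Writing $R[w]=\{v\in W: Rwv\}$ and setting $\inf\emptyset=0$, we extend $V$ to all formulas by
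\[
V(\f\to\psi,w)=V(\psi,w)-V(\f,w),\qquad V(\Box\f,w)=\inf\{V(\f,v): v\in R[w]\}.
\]
By induction, each map $V(\f,\cdot)$ is bounded, so the infima exist. Note that $\zero$ and $\&$ are interpreted as $0$ and $+$. A formula $\f$ is \emph{valid}, written $\models_\KA\f$, if $V(\f,w)\ge 0$ at every world $w$ of every model.

\subsection{An Axiom System}

The axiom system $\HK$ is displayed in Figure~\ref{f:hilbert}. We call $\f$ a \emph{theorem}, and write $\vdash_\HK\f$, if it is derivable in this system.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\[
\begin{array}{rl}
\mathrm{(B)} & (\f\to\psi)\to((\psi\to\chi)\to(\f\to\chi))\\[2pt]
\mathrm{(C)} & (\f\to(\psi\to\chi))\to(\psi\to(\f\to\chi))\\[2pt]
\mathrm{(I)} & \f\to\f\\[2pt]
\mathrm{(A)} & ((\f\to\psi)\to\psi)\to\f\\[2pt]
\mathrm{(K)} & \Box(\f\to\psi)\to(\Box\f\to\Box\psi)\\[2pt]
(\mathrm{D}_n) & \Box(n\f)\to n\Box\f\qquad(n\ge2)
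\end{array}
\]
\[
\frac{\f\qquad\f\to\psi}{\psi}\ (\mathrm{mp})\qquad
\frac{\f}{\Box\f}\ (\mathrm{nec})\qquad
\frac{n\f}{\f}\ (\mathrm{con}_n)\quad(n\ge2)
\]
\end{minipage}}
\caption{The axiom system $\HK$}\label{f:hilbert}
\end{figure}

\begin{prop}\label{p:sound}
If $\vdash_\HK\f$, then $\models_\KA\f$.
\end{prop}

\begin{proof}
Instances of (B), (C), (I), and (A) have value $0$ everywhere, and instances of (K) and $(\mathrm{D}_n)$ have value $0$ at worlds without successors. At other worlds, (K) and $(\mathrm{D}_n)$ hold because $\inf(g-f)+\inf f\le\inf g$ and $\inf(nf)=n\inf f$ for bounded real functions $f,g$ on a non-empty set. Each rule clearly preserves the property of being non-negative throughout a model.
\end{proof}

To reason inside $\HK$, we use its Lindenbaum algebra. Write $\f\le\psi$ if $\f\to\psi$ is a theorem. This is a preorder by (I), (B), and (mp). The connective $\to$ is antitone in its first argument by (B), and monotone in its second by (C) applied to (B). The connective $\Box$ is monotone by (nec) and (K). Identifying $\f$ and $\psi$ whenever $\f\le\psi\le\f$, we therefore obtain a poset $L$ with operations $\to$ and $\Box$. We use the same symbol for a formula and its class in $L$.

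\begin{lem}\label{l:group}\leavevmode
\begin{enumerate}
\item[\rm(a)] $L$ is a partially ordered abelian group with addition $\&$ and zero $\zero$, in which $a\to b=b-a$. A formula $\f$ is a theorem if and only if $0\le\f$.
\item[\rm(b)] $\Box a_1+\dots+\Box a_m\le\Box(a_1+\dots+a_m)$ and $\Box(na)\le n\Box a$ hold in $L$ for all $m,n\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have the identities
\begin{equation}\label{e:laws}
a\to(b\to c)=b\to(a\to c)\qquad\text{and}\qquad(a\to b)\to b=a.
\end{equation}
The first is (C). In the second, $\le$ is (A), and $\ge$ is (C) applied to $(a\to b)\to(a\to b)$.

Let $\tau$ be a theorem and $\f$ any formula. By~\eqref{e:laws} and (mp), $(\tau\to\f)\to\f$ is a theorem; that is, $\tau\to\f\le\f$. Antitonicity gives $\f\to\f\le(\tau\to\f)\to\f=\tau$. So each $\f\to\f$, itself a theorem, lies below every theorem. Hence all formulas $\f\to\f$ have the same class $0$, and, using (mp) for the converse, the theorems are exactly the formulas $\tau$ with $0\le\tau$.

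Write $a+b$ for $\lnot a\to b$. By~\eqref{e:laws}, we have $a+0=\lnot\lnot a=a$ and $a+(b+c)=b+(a+c)$. Taking $c=0$ shows that $+$ is commutative, and then $(a+b)+c=c+(a+b)=a+(c+b)=a+(b+c)$. Moreover, $\lnot a+b=\lnot\lnot a\to b=a\to b$, and in particular $\lnot a+a=0$. Finally, $+$ is monotone because $\to$ is monotone in its second argument.

(b) By (a), axiom (K) says that $\Box a+\Box b\le\Box(a+b)$. Taking $a=b=0$ gives $\Box0\le0$, and (nec) gives $0\le\Box0$, so $\Box0=0$. The first inequality now follows by induction on $m$. The second follows from $\Box0=0$ for $n=0$, is trivial for $n=1$, and is $(\mathrm{D}_n)$ for $n\ge2$.
\end{proof}

\subsection{A Sequent Calculus}

A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite, possibly empty, multisets of formulas. A comma denotes multiset union, $n\Gamma$ is the union of $n$ copies of $\Gamma$, $n[\f]$ consists of $n$ copies of $\f$, and $\Box\Gamma$ is obtained by prefixing $\Box$ to each member of $\Gamma$. We put
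\[
\mathcal{I}(\f_1,\dots,\f_n\seq\psi_1,\dots,\psi_m):=(\f_1\fus\cdots\fus\f_n)\to(\psi_1\fus\cdots\fus\psi_m),
\]
reading an empty $\&$-product as $\zero$. A sequent $S$ is \emph{valid} if $\mathcal{I}(S)$ is valid, that is, if at every world of every model the sum of the values on its left is at most the sum of the values on its right. The calculus $\GK$, whose non-modal part comes from~\cite{MOG05}, is displayed in Figure~\ref{f:gentzen}.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\[
\begin{array}{c@{\qquad}c}
\dfrac{}{\Delta\seq\Delta}\ (\mathrm{id}) &
\dfrac{\Gamma,\f\seq\Delta\qquad\Pi\seq\f,\Sigma}{\Gamma,\Pi\seq\Sigma,\Delta}\ (\mathrm{cut})\\[16pt]
\dfrac{\Gamma\seq\Delta\qquad\Pi\seq\Sigma}{\Gamma,\Pi\seq\Sigma,\Delta}\ (\mathrm{mix}) &
\dfrac{n\Gamma\seq n\Delta}{\Gamma\seq\Delta}\ (\mathrm{sc}_n)\quad(n\ge2)\\[16pt]
\dfrac{\Gamma,\psi\seq\f,\Delta}{\Gamma,\f\to\psi\seq\Delta}\ ({\to}{\seq}) &
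\dfrac{\Gamma,\f\seq\psi,\Delta}{\Gamma\seq\f\to\psi,\Delta}\ ({\seq}{\to})
\end{array}
\]
\[
\frac{\Gamma\seq n[\f]}{\Box\Gamma\seq n[\Box\f]}\ (\Box_n)\quad(n\ge0)
\]
\end{minipage}}
\caption{The sequent calculus $\GK$}\label{f:gentzen}
\end{figure}

\begin{prop}\label{p:translate}
If $\vdash_\GK\Gamma\seq\Delta$, then $\vdash_\HK\mathcal{I}(\Gamma\seq\Delta)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:group}(a), $\mathcal{I}(\Gamma\seq\Delta)$ is a theorem if and only if $\sum\Gamma\le\sum\Delta$ in $L$. We prove this inequality by induction on the derivation. The cases of (id), (cut), (mix), and the rules for $\to$ hold in any partially ordered abelian group. For $(\mathrm{sc}_n)$, the induction hypothesis says that $n\,\mathcal{I}(\Gamma\seq\Delta)$ is a theorem, and we apply $(\mathrm{con}_n)$. For $(\Box_n)$, the hypothesis $\sum\Gamma\le n\f$, the monotonicity of $\Box$, and Lemma~\ref{l:group}(b) give $\sum\Box\Gamma\le\Box\sum\Gamma\le\Box(n\f)\le n\Box\f$.
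\end{proof}

\section{Completeness}\label{s:complete}

In this section we prove that every valid sequent is derivable. Let $\Gz$ denote $\GK$ without the rules (cut) and $(\mathrm{sc}_n)$. A \emph{linear form} will always be homogeneous with integer coefficients. We use Farkas' lemma in the following form, obtained from the rational version (see, e.g.,~\cite[Corollary~7.1d]{Sch86}) by clearing denominators.

\begin{lem}[Farkas]\label{l:farkas}
Let $f,g_1,\dots,g_m$ be linear forms, $m\in\N$. If every real solution of $g_1\ge0,\dots,g_m\ge0$ satisfies $f\ge0$, then $kf=n_1g_1+\dots+n_mg_m$ for some $k,n_1,\dots,n_m\in\N$ with $k\ge1$.
\end{lem}

\subsection{Sequents as Linear Forms}

Take an unknown $x_p$ for each variable $p$ and two unknowns $y_\psi,z_\psi$ for each formula $\psi$. We define linear forms $\f^-$ and $\f^+$, to be thought of as lower and upper bounds for the value of $\f$, by
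\begin{align*}
p^-&=x_p, & (\Box\psi)^-&=y_\psi, & (\f\to\psi)^-&=\psi^--\f^+,\\
p^+&=x_p, & (\Box\psi)^+&=z_\psi, & (\f\to\psi)^+&=\psi^+-\f^-,
\end{align*}
and, counting formulas with their multiplicities, we let
\[
\ell(\Gamma\seq\Delta)=\sum_{\psi\in\Delta}\psi^+-\sum_{\f\in\Gamma}\f^-.
\]

\begin{lem}\label{l:step}
Let $S,T_1,\dots,T_m$ be sequents, $m\in\N$, where each formula in each $T_i$ is of the form $\Box\psi$. If $\ell(S)=\ell(T_1)+\dots+\ell(T_m)$, then $S$ is $\Gz$-derivable from $T_1,\dots,T_m$.
\end{lem}

\begin{proof}
In each rule for $\to$, the premise and the conclusion have the same linear form. Applying these rules backwards as long as possible, we may assume that $S$ is $\Pi,\Box\Gamma\seq\Box\Delta,\Sigma$, where $\Pi$ and $\Sigma$ contain only variables. Comparing the coefficients of the $x_p$ gives $\Pi=\Sigma$. Comparing those of the $y_\psi$ shows that $\Box\Gamma$ is the union of the left sides of the $T_i$, and comparing those of the $z_\psi$ shows that $\Box\Delta$ is the union of their right sides. So $S$ follows by (mix) from $T_1,\dots,T_m$ and the instance $\Pi\seq\Pi$ of (id).
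\end{proof}

\subsection{The Linear System}

Fix a sequent $S$. Let $F$ be the set of subformulas of formulas in $S$, let $d\in\N$ be the least upper bound of their modal depths, and let $B=\{\psi:\Box\psi\in F\}$. Let $W$ be the finite set of words $w$ of length $|w|\le d$ over the alphabet $B$, including the empty word $\eps$. We make $W$ into a tree by setting
\[
R[w]=\{w\psi:\psi\in B\}\ \text{ if }|w|<d,\qquad R[w]=\emptyset\ \text{ if }|w|=d.
\]
Give each $w\in W$ its own copy of the unknowns, and write $\f^-_w$, $\f^+_w$, and $\ell_w(T)$ for the copies at $w$ of $\f^-$, $\f^+$, and $\ell(T)$. The finite system $E(S)$ consists of the following inequations, for all non-empty words $v=w\psi\in W$ and all $\chi\in B$:
\[
g_{v,\chi}:=\chi^-_v-(\Box\chi)^-_w\ge0,\qquad\qquad h_v:=(\Box\psi)^+_w-\psi^+_v\ge0.
\]
Thus the lower bound for $\Box\chi$ at $w$ must be respected at every successor, while the upper bound for $\Box\psi$ must be witnessed at the successor $w\psi$.

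\begin{lem}\label{l:model}
If $S$ is valid, then every real solution of $E(S)$ satisfies $\ell_\eps(S)\ge0$.
\end{lem}

\begin{proof}
Fix a solution and identify each linear form with its value. Define a model $\langle W,R,V\rangle$ by $V(p,w)=p^+_w$ for variables $p\in F$, and $V(p,w)=0$ for all other variables. We claim that
\[
\f^-_w\le V(\f,w)\le\f^+_w\qquad\text{whenever $\f\in F$ and $|w|+\mathrm{md}(\f)\le d$,}
\]
and proceed by induction on $\f$. The cases of variables and implications are immediate. If $\f=\Box\psi$, then $\psi\in B$ and $|w|<d$. Hence $w\psi\in R[w]$, and the induction hypothesis applies to $\psi$ at each $v\in R[w]$. Together with $E(S)$, it gives
\[
(\Box\psi)^-_w\le\min_{v\in R[w]}\psi^-_v\le V(\Box\psi,w)\le V(\psi,w\psi)\le\psi^+_{w\psi}\le(\Box\psi)^+_w.
\]
This proves the claim. Taking $w=\eps$, we obtain $\ell_\eps(S)\ge V(\mathcal{I}(S),\eps)\ge0$.
\end{proof}

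\subsection{From Multipliers to Derivations}

It remains to apply Farkas' lemma and read off the result.

\begin{prop}\label{p:complete}
If $S=(\Gamma\seq\Delta)$ is valid, then $\vdash_\Gz k\Gamma\seq k\Delta$ for some $k\ge1$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:model} and~\ref{l:farkas}, there are $k\ge1$ and $n_v,m_{v,\chi}\in\N$ such that
\begin{equation}\label{e:farkas}
k\,\ell_\eps(S)=\sum_{v\in W\setminus\{\eps\}}\Bigl(n_vh_v+\sum_{\chi\in B}m_{v,\chi}\,g_{v,\chi}\Bigr).
\end{equation}
Let $S_\eps=(k\Gamma\seq k\Delta)$. For $v=w\psi\in W$, let $\Gamma_v$ contain $m_{v,\chi}$ copies of each $\chi\in B$, and let
\[
S_v=(\Gamma_v\seq n_v[\psi])\qquad\text{and}\qquad T_v=(\Box\Gamma_v\seq n_v[\Box\psi]).
\]
Then $T_v$ follows from $S_v$ by $(\Box_{n_v})$, and the summand for $v$ in~\eqref{e:farkas} is exactly $\ell_w(T_v)-\ell_v(S_v)$. So~\eqref{e:farkas} can be rewritten as
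\[
\sum_{w\in W}\ell_w(S_w)=\sum_{w\in W}\ \sum_{v\in R[w]}\ell_w(T_v).
\]
This is an identity of linear forms, and different worlds have disjoint sets of unknowns. Hence
\[
\ell(S_w)=\sum_{v\in R[w]}\ell(T_v)\qquad\text{for each }w\in W.
\]
By Lemma~\ref{l:step}, $S_w$ is $\Gz$-derivable from the sequents $T_v$ with $v\in R[w]$, and therefore from the sequents $S_v$ with $v\in R[w]$. At a leaf, this set of assumptions is empty. By induction from the leaves to the root, every $S_w$ is $\Gz$-derivable, and in particular so is $S_\eps$.
\end{proof}

\begin{exa}
Let $S$ be the sequent
\[
\Box(2p),\Box(2q),\Box(2r)\seq\Box(p\fus q),\Box(q\fus r),\Box(r\fus p),
\]
so that $d=1$. For the one-letter word $v=p\fus q$, the unknowns at $v$ cancel in
\[
2h_v+g_{v,2p}+g_{v,2q}=2(\Box(p\fus q))^+_\eps-(\Box(2p))^-_\eps-(\Box(2q))^-_\eps.
\]
Adding the corresponding forms for $q\fus r$ and $r\fus p$ gives $2\ell_\eps(S)$, so we may take $k=2$. Here $S_v$ is $2p,2q\seq p\fus q,p\fus q$, which has linear form $0$ and is derivable by Lemma~\ref{l:step}. Applying $(\Box_2)$ to this sequent and its two companions, then (mix) twice, and finally $(\mathrm{sc}_2)$, we arrive at $S$.
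\end{exa}

We can now prove the main theorem of~\cite{DMS18}.

\begin{thm}\label{t:main}
For every formula $\f$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $\models_\KA\f$.
\item[\rm(2)] $\vdash_\HK\f$.
\item[\rm(3)] $\vdash_\GK{}\seq\f$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, then Proposition~\ref{p:complete} provides a derivation of ${}\seq k[\f]$ for some $k\ge1$, and (3) follows, using $(\mathrm{sc}_k)$ if $k\ge2$. If (3) holds, then $\zero\to\f$ is a theorem by Proposition~\ref{p:translate}, and (2) follows by (I) and (mp). Finally, (2) implies (1) by Proposition~\ref{p:sound}.
\end{proof}

The same three propositions yield a normal form for derivations of arbitrary sequents.

\begin{cor}\label{c:cut}
A sequent is $\GK$-derivable if and only if it is valid. In this case it has a derivation that does not use $(\mathrm{cut})$ and uses a rule $(\mathrm{sc}_n)$ at most once, as the last step.
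\end{cor}

\begin{proof}
A derivable sequent is valid by Propositions~\ref{p:translate} and~\ref{p:sound}. A valid sequent has a derivation of the stated kind by Proposition~\ref{p:complete}.
\end{proof}

\section{Concluding Remarks}

Corollary~\ref{c:cut} shows that cut is admissible, which is proved in~\cite{DMS18} by a separate syntactic argument. That argument transforms a given derivation, whereas ours builds a new one from the end sequent alone. The two unknowns $y_\psi$ and $z_\psi$ are what make this possible. If they were identified, then $\ell$ would not detect a box formula occurring on both sides of a sequent, and the proof of Lemma~\ref{l:step} would have to cancel such formulas.

The {\sc EXPTIME} upper bound of~\cite{DMS18} for the fragment can also be recovered. The proof of Proposition~\ref{p:complete} uses validity only through the conclusion of Lemma~\ref{l:model}, so by soundness the converse of that lemma holds. Hence, by homogeneity, $S$ is valid if and only if $E(S)$ together with $\ell_\eps(S)\le-1$ has no real solution. If $S$ has length $n$, then $|W|\le(n+1)^n$, so this system has size $2^{O(n\log n)}$, and its solvability can be decided in time polynomial in that size~\cite{Kha79}.

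Finally, the argument depends on the non-modal connectives being linear. In the presence of the lattice connectives of $\KA$, the value of a formula is only piecewise linear in the values of its variables and box subformulas, and the construction no longer gives a single linear system. The problem, raised in~\cite{DMS18}, of finding a finitary axiomatization for the full logic is not addressed here.

\end{document}
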